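\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}

\newcommand{\bits}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hit}{\mathsf{hit}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\Real}{\operatorname{Real}}
\newcommand{\Ideal}{\operatorname{Ideal}}
\newcommand{\Good}{\mathsf{Good}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Random Oracles Are Useful for\\ Semi-Honest Two-Party Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a random oracle enlarges the set of functionalities that two semi-honest parties can compute securely. This answers a question of Mahmoody, Maji and Prabhakaran, who proved that it does not for deterministic functions on polynomial-size domains. We give a randomized functionality that has a three-message protocol in the random oracle model, while every protocol without the oracle has constant error, whatever its number of rounds. The domain can have any super-polynomial size. The functionality has a computationally secure protocol if and only if one-way functions exist. We also show that randomness is essential to a separation in constantly many rounds: for deterministic functions, even on exponential domains, the oracle can be removed from every constant-round protocol without adding rounds.
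\end{abstract}

\section{Introduction}\label{sec:intro}

In semi-honest two-party computation, Alice and Bob follow a protocol faithfully, and neither should learn more than their own output. Few functionalities can be computed in this way against unbounded adversaries. Oblivious transfer suffices for all efficiently computable ones, but it is a public-key primitive. It is natural to ask whether symmetric-key cryptography, modeled by a random oracle, makes any new functionality possible.

The evidence so far has been negative. \citet{MMP14a} proved that a deterministic function on a polynomial-size domain has a secure protocol with a random oracle only if it has one without. \citet{HOZ13} showed that the oracle can be removed, up to inverse-polynomial error, when the parties have no inputs. A compiler that removes the oracle from every protocol would explain both results. \citet{MMP14a} report an unsuccessful attempt to build one, and leave open whether random oracles ``could have unsimulatable effects, and may aid in secure computation of randomized functionalities, or functionalities with super-polynomial input domains.''

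In this paper, we show that they can. The effect we use is the most familiar one in symmetric-key cryptography: a short key can hide a long message. This seems irrelevant with only two parties, since there is no eavesdropper to hide the message from. Our functionality makes Bob play the eavesdropper's role. Alice must send information that lets Bob read her record if he knows her key. She must do so before she learns whether Bob is entitled to the record when he does not know it. What she sends must therefore be an encryption, and her record is longer than her key.

We discuss related literature in \Cref{sec:lit} and give the definitions in \Cref{sec:model}.

In \Cref{sec:separation}, we prove the separation (\Cref{thm:main}). For each $\lambda\ge2$ we define a functionality $F_\lambda$ on inputs of $O(\lambda)$ bits. It has a three-message random oracle protocol with error $(t+3)2^{-\lambda}$ against $t$ queries. Every protocol without the oracle has error greater than $1/200$. So no general compiler exists, even if it may add rounds and computation without limit. The same arguments show that secure computation of this functionality is equivalent to the existence of one-way functions (\Cref{thm:owf}). To our knowledge, no semi-honest two-party functionality was known to have this property.

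In \Cref{sec:det}, we ask whether a large domain alone would do. For constant-round protocols it would not. We give a round-preserving compiler for deterministic functions whose loss depends only on the logarithm of the domain size (\Cref{thm:det}). It also handles growing numbers of rounds when the oracle protocol is sufficiently secure. We do not settle the case of deterministic functions with arbitrarily many rounds and merely negligible error. We return to it in \Cref{sec:conclusion}.

Two lemmas that adapt known arguments are proved in \Cref{sec:proofs}.

\section{Related Literature}\label{sec:lit}

The closest antecedents are the two papers just mentioned, \citet{MMP14a} and \citet{HOZ13}. Both build on the eavesdroppers of \citet{IR89} and \citet{BM09}, who break key agreement by asking the queries that the parties are likely to have asked. \citet{DLMM11} pointed out that such an eavesdropper makes the parties' views nearly independent. \citet{MMP14b} extend the negative result for finite deterministic functions to an oracle for public-key encryption, and \citet{KMS14} prove black-box separations for differentially private protocols. These eavesdroppers need a fixed input distribution. On a large domain no single eavesdropper serves all inputs, since the likely queries may depend on the input. \Cref{thm:main} shows that this obstacle is real. \Cref{thm:det} avoids it by using an eavesdropper only in the analysis, for two inputs at a time.

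A second literature characterizes secure computation without assumptions. \citet{Kus92} and \citet{Bea89} treat deterministic functions by examining the earliest node of a protocol at which two inputs are separated. \citet{HH21} use this argument to characterize contextually private choice rules. Our lower bound uses its statistical form, the frontier analysis of \citet{MPR09}, and ends with a counting argument in the spirit of \citet{Sha49}. Randomized functions on finite domains are studied by \citet{DP18} and \citet{BKMN22}. We need no characterization.

Finally, one-way functions are known to help in neighboring settings. Against malicious parties they give commitments, and \citet{MPR10} show that a number of universally composable reductions are equivalent to their existence. With an honest majority, a random oracle reduces communication; see \citet{HPY26} and the references there. \citet{HNRR04} show that the computational and information-theoretic classifications of functions differ on unbounded domains. Our separation concerns feasibility for two semi-honest parties, and our functionality is defined without reference to any cryptographic primitive.

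\section{Model}\label{sec:model}

A functionality consists of:
\begin{enumerate}[itemsep=0pt]
\item A finite set $X$ of inputs for Alice and a finite set $Y$ of inputs for Bob.
\item For each $(x,y)\in X\times Y$, a distribution $F(x,y)$ on pairs of outputs $(z_A,z_B)$.
\end{enumerate}
In a protocol the parties use private coins and alternate in sending messages, and each then produces an output. A party's \emph{view} consists of its input, its coins, the messages, and the answers to any oracle queries it makes.

\subsection{Security of Protocols}

Fix a protocol and two simulators $S_A,S_B$. For $P\in\{A,B\}$, let $\Real_P(x,y)$ be the view of $P$ together with both outputs. Let
\[
\Ideal_A(x,y)=(S_A(x,z_A),z_A,z_B),\qquad \Ideal_B(x,y)=(S_B(y,z_B),z_A,z_B),
\]
where $(z_A,z_B)$ is drawn from $F(x,y)$. We compare these distributions in three standard ways.

In the \emph{plain model} there is no oracle, and parties and simulators are unbounded. Messages come from countable sets, and we require only that the protocol halt with probability one. We write $\eps(x,y)$ for the larger, over $P$, of the statistical distance between $\Real_P(x,y)$ and $\Ideal_P(x,y)$. The protocol has \emph{error} at most $\eps$ if, for some simulators, $\eps(x,y)\le\eps$ for all inputs.

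In the \emph{random oracle model}, parties, simulators and distinguishers can query a uniformly random function $H\colon\bits^*\to\bits$. Parties use boundedly many coins. The number of queries made before each message and each output is fixed in advance, as padding can always ensure. The protocol is \emph{$(t,\eps)$-secure} if, for some simulators, no distinguisher making $t$ queries has advantage greater than $\eps$ between $\Real_P(x,y)$ and $\Ideal_P(x,y)$, for any $P$, $x$ and $y$.

A protocol for a sequence of functionalities is \emph{computationally secure} if it uses no oracle, parties and simulators run in polynomial time, and polynomial-size circuits have negligible advantage, uniformly over inputs. One-way functions are also understood to be secure against polynomial-size circuits.

\subsection{Protocol Trees}

The partial transcripts of a plain protocol form a tree. On inputs $(x,y)$, the execution passes through a node $v$ with probability
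\[
\alpha_x(v)\,\beta_y(v),
\]
where $\alpha_x(v)$ is the probability that Alice sends her messages in $v$ when given Bob's, and $\beta_y(v)$ is defined symmetrically. Both equal one at the root. A message from Alice changes only the numbers $\alpha_x$, and a message from Bob changes only the numbers $\beta_y$. Given $x$ and the transcript, the distribution of Alice's coins does not depend on $y$.

\begin{lemma}\label{lem:antichain}
Suppose that $F(x,y)$ and $F(x,y')$ are the same constant. If $\mathcal S$ is a set of nodes none of which precedes another, then
\[
\sum_{v\in\mathcal S}\alpha_x(v)\,\lvert\beta_y(v)-\beta_{y'}(v)\rvert\le 2\eps(x,y)+2\eps(x,y').
\]
\end{lemma}
\begin{proof}
Alice's simulator receives the same input in both cases, so the two transcripts are within statistical distance $\eps(x,y)+\eps(x,y')$. The events of passing through the nodes of $\mathcal S$ are disjoint.
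\end{proof}

\section{Random Oracles and Randomized Functionalities}\label{sec:separation}

We first define the functionality. Fix an integer $\lambda\ge2$ and put $\ell=24\lambda$. \emph{Keys} are strings in $\bits^{2\lambda}$ and \emph{records} are strings in $\bits^\ell$.

\begin{definition}[The functionality $F_\lambda$]
Alice's input is $(\kappa,m)$, where $\kappa$ is a key or the symbol $*$, and $m$ is a record. Bob's input is $(\kappa',j,b)$, where $\kappa'$ is a key, $j\in\{0,1,\dots,\ell\}$, and $b\in\bits$.

Let $K=\kappa$ if $\kappa$ is a key, and let $K$ be a uniformly random key if $\kappa=*$. Define the \emph{answer}
\[
a=\begin{cases}\hit&\text{if }j\ne0,\ K=\kappa'\text{ and }m_j=1,\\ b&\text{otherwise.}\end{cases}
\]
Both parties receive
\[
z=\begin{cases}(0,\bot)&\text{if }a=0\text{ and }\kappa=*,\\ (a,K,m)&\text{otherwise.}\end{cases}
\]
\end{definition}

In words, Bob guesses the key and tests one bit of the record. If the test succeeds, his bit $b$ stays private. Otherwise $b$ is disclosed. The key and record are then released, except that when $b=0$ and the key was drawn at random they stay private. The value $j=0$ means that Bob makes no test. Each party has at most $2^{27\lambda}$ inputs.

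\begin{theorem}\label{thm:main}
For every $\lambda\ge2$:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $F_\lambda$ has a three-message random oracle protocol in which each party makes $24\lambda$ queries, and which is $(t,(t+3)2^{-\lambda})$-secure for every $t$.
\item Every plain protocol for $F_\lambda$ has error greater than $1/200$.
\end{enumerate}
\end{theorem}

Let $n$ be a security parameter and let $N(n)=n^{\omega(1)}$. Taking $\lambda=\min\{n,\lfloor(\log_2N)/27\rfloor\}$ gives a separation with at most $N$ inputs per party. The error in (i) is then negligible against polynomially many queries.

\subsection{A Three-Message Protocol}

The protocol uses a function $G\colon\bits^\lambda\to\bits^\ell$. In the random oracle model, $G(s)=(H(s,1),\dots,H(s,\ell))$. All arithmetic is over $\mathbb F_2$. For a key $K=(u,s)$ with $u,s\in\bits^\lambda$, let
\[
\Enc(K,m)=\bigl(M,\ u+Ms,\ m+G(s)\bigr),
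\]
where $M$ is a uniformly random $\lambda\times\lambda$ matrix.
\begin{enumerate}[itemsep=0pt]
\item Alice sets $K=\kappa$, or draws $K$ uniformly if $\kappa=*$. She sends $(M,h,c)=\Enc(K,m)$.
\item Bob writes $\kappa'=(u',s')$ and computes $m'=c+G(s')$. He replies $\hit$ if $j\neq0$, $h=u'+Ms'$ and $m'_j=1$. Otherwise he replies $b$.
\item Alice takes the reply as $a$, computes $z$ as in the definition of $F_\lambda$, and sends it. Both output $z$.
\end{enumerate}

\begin{proposition}\label{prop:protocol}
In the random oracle model this protocol is $(t,(t+3)2^{-\lambda})$-secure for every $t$. If instead $G$ is a pseudorandom generator, the protocol is computationally secure, with security parameter $\lambda$.
\end{proposition}
\begin{proof}
If $K=\kappa'$, Bob's reply is the answer $a$ that $F_\lambda$ prescribes. If $K\ne\kappa'$, it can be wrong only when $u+Ms=u'+Ms'$. This has probability $2^{-\lambda}$ if $s\ne s'$, and is impossible if $s=s'$. So, at a cost of $2^{-\lambda}$, we may modify the real experiment so that the reply is always correct. Then $z$ has the prescribed distribution and is independent of $M$.

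Both simulators read the reply and the third message from $z$. Alice's simulator takes $K$ from $z$, or draws it uniformly if $z=(0,\bot)$, and computes her first message honestly. Bob's simulator uses $\Enc(K,m)$ as the first message if $z$ contains $(K,m)$, and a uniformly random triple otherwise. It evaluates $G(s')$ as Bob does. Unless $\kappa=*$ and $b=0$, the output always contains $(K,m)$, and both simulations are exact.

Now let $\kappa=*$ and $b=0$. In each experiment $z\ne(0,\bot)$ has probability at most $4^{-\lambda}$. At a further cost of $2\cdot4^{-\lambda}\le2^{-\lambda}$, we may fix $z=(0,\bot)$ and the reply $0$ in both. Alice's simulation is then exact. For Bob, it remains to compare $\Enc(K,m)$, for uniform $K$, with a uniform triple. The pair $(M,u+Ms)$ is uniform and independent of $s$. So the only difference is between $G(s)$, for a uniform and otherwise hidden $s$, and a uniform string.

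If $G$ is a pseudorandom generator, the advantage is negligible. In the random oracle model, the experiments agree unless $s=s'$ or the distinguisher queries a point $(s,i)$. In the experiment with a uniform string, this has probability at most $(t+1)2^{-\lambda}$.
\end{proof}

\subsection{Impossibility in the Plain Model}

The lower bound asks which of two things happens first: the transcript starts to depend on Bob's bit $b$, or it starts to disclose the record to someone who knows the key. The first cannot come first, because Bob must be sure that his test fails before he betrays $b$. The second cannot come first either. With $b=1$, fixed keys and random keys must produce transcripts that are alike on average. With $b=0$, a random key must hide the record. A transcript that does not yet depend on $b$ has to meet both requirements, and the key is too short for that.

We prove an average-case statement, which \Cref{thm:owf} will need. Let $K$, $m$ and $j\in\{1,\dots,\ell\}$ be uniform and independent, and write $y_b=(0^{2\lambda},0,b)$. For $b\in\bits$, consider the input distributions
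\[
\mathrm{I}_b\colon\ \bigl((K,m),\,y_b\bigr),\qquad
\mathrm{II}_b\colon\ \bigl((K,m),\,(K,j,b)\bigr),\qquad
\mathrm{III}_b\colon\ \bigl((*,m),\,y_b\bigr).
\]

\begin{proposition}\label{prop:lower}
For every plain protocol for $F_\lambda$ and all simulators, the mean of $\eps(x,y)$ exceeds $1/200$ under one of these six distributions.
\end{proposition}
\begin{proof}
Let $\bar\eps$ be the largest of the six means. Write $\beta_b$ for $\beta_{y_b}$. For a node $v$ and $c\in\bits$, put
\[
\mu(v)=\E_{K,m}\,\alpha_{K,m}(v),\qquad
\mu^c_{K,j}(v)=\E_m\bigl[\alpha_{K,m}(v)\mathbf 1\{m_j=c\}\bigr],\qquad
g(v)=\E_{K,j}\min_c\mu^c_{K,j}(v).
\]
Thus $g(v)/\mu(v)$ is the error probability of the best guess of $m_j$ from $K$, $j$ and $v$. Call $v$ \emph{revealing} if $g(v)<\mu(v)/8$, and \emph{tilted} if $\beta_0(v)<\beta_1(v)/2$. The root is neither, since there $g=1/2$ and $\mu=1$.

Follow each path to its earliest node that is revealing or tilted. Let $\mathcal A$ be the set of such nodes that are revealing, and $\mathcal B$ the set of those that are tilted. Let $\mathcal C$ be the set of leaves whose paths contain no such node. Being revealing depends only on Alice's factors, being tilted depends only on Bob's, and a message changes the factors of only one party. Hence no node of $\mathcal A$ is tilted, and no node of $\mathcal B$ is revealing. For a set $\mathcal S$ of nodes, write $p(\mathcal S)=\sum_{v\in\mathcal S}\mu(v)\beta_1(v)$. Since the protocol halts under $\mathrm I_1$,
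\begin{equation}\label{eq:total}
p(\mathcal A)+p(\mathcal B)+p(\mathcal C)=1.
\end{equation}
We bound the three terms in reverse order.

\emph{Step 1: $p(\mathcal C)\le4\bar\eps$.} Fix $x=(K,m)$. The correct outputs on $y_0$ and $y_1$ are $(0,K,m)$ and $(1,K,m)$. At a given leaf, Alice's output has the same distribution under both inputs, so her two conditional error probabilities sum to at least one. Therefore
\[
\sum_{v\in\mathcal C}\alpha_x(v)\min\{\beta_0(v),\beta_1(v)\}\le\eps(x,y_0)+\eps(x,y_1).
\]
On $\mathcal C$ we have $\beta_1\le2\min\{\beta_0,\beta_1\}$. Averaging over $x$ gives the claim.

\emph{Step 2: $p(\mathcal B)\le128\bar\eps$.} Fix $K$ and $j$, and let $y'_b=(K,j,b)$. By the triangle inequality, at every node,
\[
\min_c\mu^c_{K,j}\cdot\lvert\beta_0-\beta_1\rvert\le
\mu^0_{K,j}\lvert\beta_0-\beta_{y'_0}\rvert+\mu^1_{K,j}\lvert\beta_{y'_0}-\beta_{y'_1}\rvert+\mu^0_{K,j}\lvert\beta_{y'_1}-\beta_1\rvert .
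\]
Let $x=(K,m)$. If $m_j=0$, then $y_b$ and $y'_b$ give the same output $(b,K,m)$. If $m_j=1$, then $y'_0$ and $y'_1$ give the same output $(\hit,K,m)$. So \Cref{lem:antichain} applies to each term on the right. Summing over $\mathcal B$ and averaging over $K$ and $j$,
\[
\sum_{v\in\mathcal B}g(v)\lvert\beta_0(v)-\beta_1(v)\rvert
\le2\,\E\bigl[\eps(x,y_0)+\eps(x,y_1)+\eps(x,y'_0)+\eps(x,y'_1)\bigr]\le8\bar\eps .
\]
On $\mathcal B$ we have $g\ge\mu/8$ and $\lvert\beta_0-\beta_1\rvert\ge\beta_1/2$. The left side is therefore at least $p(\mathcal B)/16$.

\emph{Step 3: $p(\mathcal A)\le8\bar\eps+4^{1-\lambda}$.} For $v\in\mathcal A$ and a key $K$, let $\hat m(v,K)$ be the record whose $j$th bit is a value $c$ maximizing $\mu^c_{K,j}(v)$. Let $L_v$ be the set of records within Hamming distance $\ell/4$ of $\hat m(v,K)$ for some $K$. By Hoeffding's inequality and a union bound over keys, the fraction of records in $L_v$ is at most
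\[
4^\lambda e^{-\ell/8}=(4e^{-3})^\lambda\le4^{-\lambda}.
\]
Let $\mathcal E$ be the event that the transcript passes through some $v\in\mathcal A$ with $m\in L_v$. It is determined by the transcript and $m$.

Under $\mathrm I_1$, conditional on reaching $v\in\mathcal A$, the expected distance from $m$ to $\hat m(v,K)$ is $\ell g(v)/\mu(v)<\ell/8$. By Markov's inequality,
\[
\Pr_{\mathrm I_1}[\mathcal E]\ge p(\mathcal A)/2 .
\]
Under both $\mathrm I_1$ and $\mathrm{III}_1$, Bob's input is $y_1$ and the ideal output is $(1,K,m)$ with $K$ and $m$ uniform. His simulated transcript thus has the same joint distribution with $m$ in both cases, and
\[
\Pr_{\mathrm I_1}[\mathcal E]\le\Pr_{\mathrm{III}_1}[\mathcal E]+2\bar\eps .
\]
No node of $\mathcal A$ is tilted, so
\[
\Pr_{\mathrm{III}_1}[\mathcal E]=\sum_{v\in\mathcal A}\E_m\bigl[\alpha_{*,m}(v)\mathbf 1\{m\in L_v\}\bigr]\beta_1(v)\le2\Pr_{\mathrm{III}_0}[\mathcal E].
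\]
Under $\mathrm{III}_0$ the ideal output is always $(0,\bot)$, so Bob's simulated transcript is independent of $m$. It passes through at most one node of $\mathcal A$. Hence
\[
\Pr_{\mathrm{III}_0}[\mathcal E]\le4^{-\lambda}+\bar\eps .
\]
The last four displays give the claim.

By \eqref{eq:total}, $1\le140\bar\eps+4^{1-\lambda}$. Since $\lambda\ge2$, we get $\bar\eps\ge3/560>1/200$.
\end{proof}

\Cref{prop:protocol,prop:lower} together prove \Cref{thm:main}.

\subsection{Equivalence with One-Way Functions}

The protocol needs only a pseudorandom generator, and the lower bound uses only inputs that are easy to sample. These two features identify the exact assumption that the functionality requires. We use two published results.
\begin{itemize}[itemsep=0pt]
\item One-way functions exist if and only if pseudorandom generators with any polynomial stretch exist \citep{HILL99}.
\item Pseudorandom generators exist if there are two polynomial-time samplable ensembles that are computationally indistinguishable and whose statistical distance is at least an inverse polynomial for all large parameters \citep{Gol90}.
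\end{itemize}

\begin{theorem}\label{thm:owf}
The sequence $(F_\lambda)$ has a computationally secure protocol if and only if one-way functions exist.
\end{theorem}
\begin{proof}
Sufficiency follows from the first result and \Cref{prop:protocol}.

For necessity, fix a computationally secure protocol and its simulators. Choose one of the six distributions uniformly, draw $(x,y)$ from it, and choose a party $P$ uniformly. One ensemble outputs $(x,y,P,\Real_P(x,y))$, and the other outputs $(x,y,P,\Ideal_P(x,y))$. Both are samplable in polynomial time, up to an exponentially small error in the random choices. They are computationally indistinguishable, by security and averaging over $(x,y,P)$. Their statistical distance is at least half the mean of $\eps(x,y)$ under the mixture of the six distributions. By \Cref{prop:lower}, this is at least $1/2400$. The second result now applies.
\end{proof}

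\section{Random Oracles and Deterministic Functions}\label{sec:det}

Step 3 above compares one input of Alice with a \emph{mixture} of $4^\lambda$ others. Security for a deterministic function imposes no such comparison. It asks only that certain \emph{pairs} of inputs produce nearly the same transcripts. We now use this difference to remove the oracle.

\begin{theorem}\label{thm:det}
Let $f=(f_A,f_B)$ be a deterministic functionality with $\lvert X\rvert,\lvert Y\rvert\le2^n$, where $n\ge1$. For integers $r,T\ge1$ and $0<\delta<1$, put
\[
\Lambda=96rn/\delta,\qquad Q=(T\Lambda)^{5r^2}.
\]
Suppose $f$ has a $(Q,1/Q)$-secure random oracle protocol with $r$ messages, in which each party makes at most $T$ queries. Then $f$ has a plain protocol with $r$ messages, perfect correctness, and error at most $\delta$.
\end{theorem}

The plain protocol never simulates the oracle. In each round the speaker draws a random partition of the inputs still possible for them, and announces the cell that contains their own. Inputs share a cell only if they are hard to tell apart in the oracle protocol up to that round.

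\subsection{Locality and Random Partitions}

Fix the oracle protocol, and say that Alice speaks first. For $0\le i\le r$, let $d_i^t\bigl((x,y),(x',y')\bigr)$ be the supremum of the advantage, between the two input pairs, of a test that sees the first $i$ messages and makes at most $t$ queries. This is a pseudometric on $X\times Y$, and $d_0^t=0$.

We first need to know that Alice's next message discloses nothing new about Bob's input. With an oracle this is true only if we allow the observer more queries. The proof uses the following form of the independence lemma of \citet{BM09}.

\begin{lemma}[Independence]\label{lem:indep}
Consider a random oracle protocol without inputs in which Alice makes $q_A\ge1$ queries and Bob makes $q_B\ge1$, on a fixed schedule. Let $V_A,V_B$ be their final views, and let $0<\eta<1$. There is a deterministic eavesdropper, who sees the messages and queries the oracle, whose final view $E$ has the following properties.
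\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item With probability at least $1-\eta$, she makes at most $100q_Aq_B/\eta^2$ queries.
\item The triple $(E,V_A,V_B)$ is within statistical distance $\eta$ of one in which $V_A$ and $V_B$ are independent given $E$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Locality]\label{lem:local}
Suppose that Alice sends message $i+1$, or that $i=r$. Let $D$ be a $t$-query test that receives her view once she has computed that message, or her output if $i=r$. If $0<\eta<1$ and $L\ge10^4\,T(T+t)/\eta^2$, then the advantage of $D$ between $(x,y)$ and $(x,y')$ is at most
\[
d_i^L\bigl((x,y),(x,y')\bigr)+\eta .
\]
The same holds with the parties exchanged.
\end{lemma}
\begin{proof}
Form a protocol without inputs as follows. Bob draws a uniform sign $\sigma$ and uses $y$ or $y'$ accordingly, while Alice uses $x$. They exchange $i$ messages. Alice then privately computes her next message or output and runs $D$. After padding, $q_A=T+t$ and $q_B=T$. The advantage of $D$ is $2\lvert\E[\sigma D]\rvert$.

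Apply \Cref{lem:indep} with parameter $\eta/10$. Under the conditionally independent law, let $\psi(E)$ be the conditional mean of $D$ given $E$. Since $\sigma$ is a function of $V_B$ and $D$ is a function of $V_A$, the variables $\sigma D$ and $\sigma\psi(E)$ have the same mean under that law. Both lie in $[-1,1]$, so their true means differ by at most $4\eta/10$.

Let $D'$ run the eavesdropper on the first $i$ messages and accept with probability $\psi(E)$, but reject if she needs more than $L$ queries. The means of $\sigma D'$ and $\sigma\psi(E)$ differ by at most $\eta/10$. So $2\lvert\E[\sigma D]\rvert\le2\lvert\E[\sigma D']\rvert+\eta$, and $D'$ is one of the tests defining $d_i^L$.
\end{proof}

We also need partitions with small cells that rarely separate nearby points. We use the construction of \citet{CKR01}; see also \citet{FRT04}.

\begin{lemma}[Random partitions]\label{lem:partition}
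Let $d$ be a pseudometric on at most $2^n$ points, with $n\ge1$, and let $\Delta>0$. There is a random partition whose cells have diameter at most $\Delta$ and which separates any two points $x,x'$ with probability at most $8n\,d(x,x')/\Delta$.
\end{lemma}

\subsection{Removing the Oracle}

\begin{proof}[Proof of \Cref{thm:det}]
For $0\le i\le r$, define
\[
\gamma_i=\Lambda^{i-r}/4,\qquad t_i=\bigl\lceil10^4\,T(T+t_{i+1})/\gamma_0^2\bigr\rceil,\qquad t_{r+1}=0 .
\]
Since $\Lambda\ge96$, we have $T+t_i\le(T+t_{i+1})\,T\Lambda^{2r+3}$. Hence $t_i\le T^{r+1}\Lambda^{2r^2+3r}\le Q$ for $i\ge1$. Also $1/Q\le\gamma_0<1/4$.

Security of the oracle protocol has two consequences. Each output is wrong with probability at most $\gamma_0$. And if $f_B(x,y)=f_B(x',y)$, then Bob's simulator receives the same input in both cases, so
\begin{equation}\label{eq:pair}
d_i^{t_i}\bigl((x,y),(x',y)\bigr)\le2\gamma_0\qquad(1\le i\le r).
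\end{equation}
The symmetric statement holds for $f_A$.

\emph{The protocol.} Order $X$ and $Y$ arbitrarily. The parties maintain a public rectangle $X_i\times Y_i$ containing their inputs, starting from $X_0\times Y_0=X\times Y$. Suppose Alice sends message $i$; Bob's rounds are symmetric. Let $\hat y$ be the first element of $Y_{i-1}$, and define on $X_{i-1}$ the pseudometric
\[
d(x,x')=d_i^{t_i}\bigl((x,\hat y),(x',\hat y)\bigr).
\]
Alice draws a partition from \Cref{lem:partition} with $\Delta=\gamma_i/2$, independently of her input. She sends the partition and the cell $X_i$ containing her input. We put $Y_i=Y_{i-1}$. At the end Alice outputs $f_A(x,\hat y)$ and Bob outputs $f_B(\hat x,y)$, where $\hat x$ and $\hat y$ are the first elements of $X_r$ and $Y_r$.

\emph{The rectangles stay small.} We claim that $X_i\times Y_i$ always has diameter at most $\gamma_i$ under $d_i^{t_i}$. This is clear for $i=0$. Assume it for $i-1$, and let Alice send message $i$. Her view then determines the first $i$ messages. So \Cref{lem:local}, with $\eta=\gamma_0$, gives
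\begin{equation}\label{eq:swap}
d_i^{t_i}\bigl((x,y),(x,\hat y)\bigr)\le\gamma_{i-1}+\gamma_0\le2\gamma_{i-1}
\qquad\text{for all }(x,y)\in X_{i-1}\times Y_{i-1}.
\end{equation}
By the triangle inequality, the new rectangle has diameter at most $4\gamma_{i-1}+\gamma_i/2\le\gamma_i$.

\emph{Correctness.} Suppose $f_A(x,y)\neq f_A(x,\hat y)$ for some $(x,y)\in X_r\times Y_r$. In the oracle protocol, Alice's output distinguishes these two input pairs with advantage at least $1-2\gamma_0>1/2$. By the claim and \Cref{lem:local} with $i=r$ and $t=0$, the advantage is at most $\gamma_r+\gamma_0<1/2$. This is a contradiction. The same argument applies to Bob.

\emph{Privacy.} Suppose $f_B(x,y)=f_B(x',y)$. Couple the plain executions on $(x,y)$ and $(x',y)$ by using the same partitions as long as the transcripts agree. They can first differ only in a round $i$ in which Alice's partition separates $x$ from $x'$. At that point $x,x'\in X_{i-1}$ and $y\in Y_{i-1}$. By \eqref{eq:pair} and \eqref{eq:swap},
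\[
d(x,x')\le2\gamma_0+4\gamma_{i-1}\le6\gamma_{i-1}.
\]
So the separation probability is at most $8n\cdot6\gamma_{i-1}/(\gamma_i/2)=\delta/r$, and Bob's two views are within distance $\delta$. His simulator, given $(y,z_B)$, runs the protocol on $(x',y)$ for the first $x'$ with $f_B(x',y)=z_B$. Alice's simulator is symmetric. The outputs are deterministic and always correct, so the error is at most $\delta$.
\end{proof}

\begin{corollary}\label{cor:const}
Consider deterministic functionalities whose inputs have length polynomial in a security parameter. Suppose they have a constant-round random oracle protocol that makes polynomially many queries and has negligible error against every polynomial number of queries. Then they have a plain protocol with the same number of rounds and negligible error.
\end{corollary}
\begin{proof}
For every inverse-polynomial $\delta$, the quantity $Q$ is polynomially bounded, so \Cref{thm:det} applies for all large parameters. For each parameter, choose the least $\delta$ of the form $2^{-k}$, with $k$ at most the parameter, to which it applies. This $\delta$ is negligible.
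\end{proof}

The three-message protocol of \Cref{thm:main} shows that the word ``deterministic'' cannot be dropped from \Cref{cor:const}. Stronger security allows more rounds. For example, take $n$ as the security parameter and $T$ polynomial in $n$. If the oracle protocol is $(2^{n^c},2^{-n^c})$-secure for a constant $c>0$, then \Cref{thm:det} gives negligible error for all $r\le n^{c/3}$, by taking $\delta=n^{-\log n}$.

\section{Conclusion}\label{sec:conclusion}

Symmetric-key cryptography has a place in semi-honest two-party computation. A functionality can force one party to encrypt a message before it is decided whether the other may read it, and then one-way functions are both necessary and sufficient. Several questions remain.

The first concerns deterministic functions with many rounds. Our compiler enlarges its cells by a polynomial factor in every round, so it needs security that grows with the number of rounds. We do not know whether this loss can be avoided or whether it conceals a deterministic separation.

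A second concerns the size of the domain. Our example needs keys that cannot be guessed in polynomially many attempts. It says nothing about randomized functionalities on polynomial-size domains.

A third concerns malicious parties. For deterministic functions on polynomial-size domains, \citet{MMP14a} show that a random oracle is then exactly as useful as ideal commitments. Our protocol trusts Alice to draw her key honestly, and we do not know whether a variant separates random oracles from commitments.

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Independence of Views}

The argument is that of \citet{BM09}, with a separate threshold for each party. The separate thresholds make the number of queries linear in $q_A$.

\begin{proof}[Proof of \Cref{lem:indep}]
Put $\theta=\eta/10$. At any time, let $Q_A$ and $Q_B$ be the points queried so far by the parties, and let $R$ be the points read by the eavesdropper. Let $\Good$ be the event $Q_A\cap Q_B\subseteq R$.

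The eavesdropper runs a phase just before each scheduled query, and one at the end. Let $e$ be her current view. As long as $\Pr[\Good\mid e]>0$ and some $q\notin R$ satisfies
\[
\Pr[q\in Q_A\mid e,\Good]\ge\theta/q_B\qquad\text{or}\qquad\Pr[q\in Q_B\mid e,\Good]\ge\theta/q_A,
\]
she reads the first such $q$. The parties can query only finitely many points, so each phase ends.

\emph{The end of a phase.} Fix a view $e$ at the end of a phase, with $\Pr[\Good\mid e]>0$. Let $u$ and $v$ range over the views of Alice and Bob that have positive probability given $(e,\Good)$. Write $u\sim v$ if they have no common query outside $R$. If $u\sim v$, the probability of $(e,u,v)$ is the product of $2^{-\lvert R\rvert}$, the probabilities of the two coin sequences, and a factor $1/2$ for each point outside $R$ queried in $u$ or in $v$. So there are distributions $\pi_A,\pi_B$ such that the law of $(u,v)$ given $(e,\Good)$ is $\pi_A\times\pi_B$ conditioned on $u\sim v$.

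Let $Z$ be the probability of $u\sim v$ under $\pi_A\times\pi_B$. Let $w(u)=\pi_B\{v:u\sim v\}$ and $w(v)=\pi_A\{u:u\sim v\}$. The conditional probability of $v$ is $\pi_B(v)w(v)/Z$.

Let $w_*>0$ be the least value of $w$ on either side. By symmetry, suppose it is attained at a view $u$ of Alice. If $v\not\sim u$, then $v$ contains one of the at most $q_A$ unread points of $u$. Each of these lies in $Q_B$ with conditional probability less than $\theta/q_A$. Therefore
\[
(1-w_*)w_*\le\sum_{v\not\sim u}\pi_B(v)w(v)\le\theta Z,\qquad
(1-\theta)Z\le\sum_{v\sim u}\pi_B(v)w(v)\le w_* .
\]
It follows that $w_*\ge1-\theta/(1-\theta)\ge1-2\theta\ge1/2$. Since $Z\ge w_*$, the conditional law is within distance $2\theta$ of $\pi_A\times\pi_B$. Moreover, for every $u$ and every $q\notin R$,
\[
\Pr[q\in Q_B\mid e,\Good,u]\le\frac{\pi_B\{v:v\text{ queries }q\}}{w_*}\le\frac{(\theta/q_A)Z}{w_*^2}\le\frac{4\theta}{q_A}.
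\]
The symmetric bound $4\theta/q_B$ holds for Alice's queries given Bob's view.

\emph{The event $\Good$ rarely fails.} It holds initially, and it is preserved by messages and by the eavesdropper's reads. It can fail only when a party queries an unread point that the other has already queried. A party's next query is determined by its view. By the last bound, summed over Alice's $q_A$ queries and Bob's $q_B$ queries, $\Good$ ever fails with probability at most $8\theta$. Together with the distance $2\theta$ at the end of the last phase, this proves (ii).

\emph{The number of reads.} Consider the reads made while $\Good$ holds that are triggered by the first inequality. Each lies in $Q_A$ with conditional probability at least $\theta/q_B$. They are distinct points, so at most $q_A$ of them ever lie in $Q_A$. Their expected number is thus at most $q_Aq_B/\theta$. The same bound holds for reads triggered by the second inequality. By Markov's inequality, the eavesdropper makes more than $q_Aq_B/\theta^2$ reads with probability at most $8\theta+2\theta=\eta$. This proves (i).
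\end{proof}

\subsection{Random Partitions of a Pseudometric}

\begin{proof}[Proof of \Cref{lem:partition}]
Draw $\rho$ uniformly from $[\Delta/4,\Delta/2]$ and, independently, a uniformly random ordering of the points. Assign each point to the first point in this ordering that lies within distance $\rho$ of it. Points with the same assignment form a cell, which has diameter at most $\Delta$.

Fix $x,x'$, and list the points as $p_1,p_2,\dots$ in nondecreasing order of their distance to $\{x,x'\}$. If $x$ and $x'$ are separated, then the first point of the random ordering that is within $\rho$ of at least one of them is within $\rho$ of exactly one. For this point to be $p_k$, the radius must fall in an interval of length at most $d(x,x')$, and $p_k$ must come first among $p_1,\dots,p_k$. These independent events have probabilities at most $4d(x,x')/\Delta$ and $1/k$. Finally, $\sum_{k\le2^n}1/k\le1+n\ln2\le2n$.
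\end{proof}

\end{document}
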